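\documentclass{article}

\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem{notation}[definition]{Notation}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\Gm{\mathbb{G}_m}
\def\O{\mathcal{O}}
\def\B{\mathcal{B}}
\def\G{\mathcal{G}}
\def\M{\mathcal{M}}
\def\T{\mathcal{T}}
\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}
\def\CH{\mathrm{CH}}
\def\A{\mathrm{A}}
\def\Pic{\mathrm{Pic}}
\def\Res{\mathrm{Res}}
\def\Nm{\mathrm{Nm}}
\def\SL{\mathrm{SL}}
\def\Hilb{\mathrm{Hilb}}

\title{The integral Chow ring of the stack of\\ genus one curves of squarefree degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

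\begin{document}

\maketitle

\begin{abstract}
We determine the integral Chow ring of the moduli stack of genus one curves with a polarization of degree $n$, for every squarefree $n$. When $n$ is also prime to $6$, we do the same for the stack of genus one curves with a line bundle of degree $n$ and for the Hilbert scheme of elliptic normal curves.
\end{abstract}

MSC 2020: 14C15 (primary), 14H10, 14H52

\tableofcontents

\section{Introduction}

Curves of genus one with a divisor class of degree $n$ are classical objects. In projective geometry they are the elliptic normal curves \cite{Hulek}, and in arithmetic they are the $n$-coverings used in descent on elliptic curves \cite{CFOSS}.

They have two natural moduli stacks. The stack $\X_n$ parametrizes genus one curves with a line bundle of degree $n$. The Deligne--Mumford stack $\G_n$ remembers only the class of the line bundle in the Picard scheme. For $n\geq 3$ we have
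$$
\X_n=[\Hilb_n/\mathrm{GL}_n],\qquad \G_n=[\Hilb_n/\mathrm{PGL}_n],
$$
where $\Hilb_n$ is the Hilbert scheme of smooth nondegenerate curves of genus one and degree $n$ in $\mathbb P^{n-1}$. The rational Chow ring of $\G_n$ is trivial, so the problem is to understand the torsion.

Integral Chow rings of moduli stacks were first computed by Edidin and Graham, who proved that $\CH^*(\M_{1,1})=\Z[\lambda]/(12\lambda)$ \cite[\S 5.4]{EG}, and by Vistoli for $\M_2$ \cite{VistoliM2}. They are now known for hyperelliptic curves \cite{EF,FulghesuViviani,DiLorenzo}, for several stacks of pointed genus one curves \cite{Bishop1,BDL}, and for $\M_3$ \cite{Bishop2}. In genus zero, Pandharipande treated the Hilbert scheme of rational normal curves of any degree \cite{Pandharipande}.

Much less is known for genus one curves without a marked point. The cohomology of the stack of unpolarized curves was studied in \cite{FTY,Taelman}. The case $n=2$ is the genus one analogue of the hyperelliptic case, and Fulghesu and Vistoli computed $\CH^*(\X_3)$ \cite{FV}. Both cases rest on a description of the curves by equations whose coefficients vary in an open subset of a vector space. The classical descriptions of this kind stop at $n=5$ \cite{Fisher}. To our knowledge, the Chow rings of $\G_n$ for $n\geq 3$, and of $\X_n$ and $\Hilb_n$ for $n\geq 4$, have not been computed. We give a method which does not use equations and which applies in every squarefree degree.

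\subsection{Results and methods}

We work one prime at a time. The first result is a presentation of a cover of $\G_p$ whose degree is prime to $p$.

\begin{definition}\label{def: T}
Let $p$ be a prime, $\zeta$ a primitive $p$-th root of unity and $e_p$ the Weil pairing. Let $\Y_1(p)$ be the stack of elliptic curves $E$ with a point $P$ of order $p$, and $\Y(p)$ the stack of triples $(E,P,Q)$ with $e_p(P,Q)=\zeta$. The map
$$
\pi:\Y(p)\to\Y_1(p)
$$
is a torsor under the group $\Gamma$ of order $p$ generated by $\gamma:(E,P,Q)\mapsto(E,P,Q+P)$.

Write $\Res_\pi$ for the Weil restriction along $\pi$. Over $\Y_1(p)$, we let the torus $T=\Res_\pi\Gm\times\Gm$ act on the vector bundle $U=\Res_\pi\mathbb A^1\times\mathbb A^1$ through multiplication by
$$
\varphi(t,s)=\Big(\frac{\gamma^*t}{ts},\ \Nm(t)\,s^{-\binom p2}\Big).
$$
\end{definition}

\begin{theorem}\label{thm: presentation}
Let $U^\circ\subseteq U$ be the locus of pairs $(z,w)$ with $\Nm(z)\,w\neq0$. Then
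$$
\G_p\times_{\M_{1,1}}\Y_1(p)\cong[U^\circ/T].
$$
\end{theorem}

The reason is that $\G_p$ classifies torsors under $E[p]$. Once $P$ is marked, monodromy permutes the $p$ characters $e_p(Q,-)$ cyclically, and together with $e_p(P,-)$ they embed $E[p]$ in $T$. The role of the discriminant is played by a twisted union of coordinate hyperplanes. We remove it by means of an envelope, and then descend to $\G_p$. This gives our main result.

\begin{theorem}\label{thm: G}
Let $n$ be squarefree. The ring $\CH^*(\G_n)$ is generated by the Hodge class $\lambda$ and, for each prime $p\mid n$, by classes
$$
\rho_p\in\CH^{p+1},\qquad \sigma_p\in\CH^{p(p-1)},\qquad \epsilon_{p,j}\in\CH^{j(p-1)}\quad(1\leq j\leq p-2).
$$
The ideal of relations is generated by $12\lambda$ and the following elements, for the primes $p\mid n$:
\begin{align*}
&p\rho_p,\quad p^2\sigma_p,\quad p\epsilon_{p,j} &&\text{for all }p,\\
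&\epsilon_{p,i}\,\epsilon_{p,j},\quad \rho_p\,\epsilon_{p,j} &&\text{for }p\geq5,\\
&\epsilon_{3,1}(\epsilon_{3,1}-\lambda^2),\quad \rho_3(\epsilon_{3,1}-\lambda^2),\quad \lambda(\rho_3^2-\epsilon_{3,1}\sigma_3) &&\text{for }p=3.
\end{align*}
\end{theorem}

The classes $\rho_p$ and $\sigma_p$ lift the Dickson invariants of $\SL_2(\F_p)$. For $p\geq 5$ the classes $\epsilon_{p,j}$ and $p\sigma_p$ are nonzero, although they vanish on the classifying stack of every automorphism group. We relate them to Chern classes in \S\ref{sec: generators}.

The stack $\X_p$ involves the Heisenberg group instead of $E[p]$. It can be presented by applying the construction above twice (Proposition \ref{prop: presentation X}). Let $V$ be the vector bundle on $\X_n$ with fiber $H^0(C,\mathcal L)$ at $(C,\mathcal L)$, and put $c_i=c_i(V)$ and $c=1+c_1+\dots+c_n$.

\begin{theorem}\label{thm: X}
Let $n\geq 5$ be squarefree and prime to $6$. The ring $\CH^*(\X_n)$ is generated by $\lambda,c_1,\dots,c_n$. A polynomial in these classes is zero if and only if it is killed by all of the following graded homomorphisms:
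\begin{align*}
&\lambda\mapsto\lambda, && c\mapsto(1+t)\prod_{j=2}^n(1+t-j\lambda) &&\text{to }\Z[\lambda,t]/(12\lambda),\\
&\lambda\mapsto0, && c\mapsto\big((1+t)^p-(1+t)u^{p-1}\big)^{n/p} &&\text{to }\F_p[t,u],\text{ for each }p\mid n.
\end{align*}
\end{theorem}

\begin{corollary}\label{cor: Hilb}
Let $n\geq5$ be squarefree and prime to $6$, and put $e=(n^2-1)/24$. Then
$$
\CH^*(\Hilb_n)=\frac{\Z[\lambda]}{\big(12\lambda,\ \binom e1\lambda^2,\ \binom e2\lambda^4,\ \dots,\ \binom ee\lambda^{2e}\big)}.
$$
\end{corollary}

For arbitrary $n$, the proof of Theorem \ref{thm: G} gives the $p$-primary part of $\CH^*(\G_n)$ at every prime with $p^2\nmid n$. We do not treat the primes whose square divides $n$.

Several ingredients come from the theory of classifying spaces. The map $t\mapsto\gamma^*t/t$ and the stratification by coordinate subspaces were used by Vezzosi and Vistoli for $B\mathrm{PGL}_p$ \cite{Vezzosi,VistoliPGL}. Resolutions of groups of multiplicative type by tori are a standard tool \cite{CTS}, and Chow groups of classifying stacks of non-split tori were studied in \cite{Scavia,Sala}. The descent step is the method of stable elements \cite[Chapter XII]{CE}.

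\medskip
\textbf{Conventions.} The base field $k$ is algebraically closed and its characteristic does not divide $6n$. Chow rings of quotient stacks are those of \cite{EG}. A subscript $(p)$ means tensoring with $\Z_{(p)}$. Base changes of a morphism, and pullbacks of line bundles and classes, often keep the same name.

\section{Presentations of the stacks of genus one curves}

\subsection{Definitions}

A genus one curve over a scheme $S$ is a smooth proper morphism of algebraic spaces $f:C\to S$ whose geometric fibers are connected curves of genus one. It is a torsor under its Jacobian $E=\Pic^0_{C/S}$, through the identification $C=\Pic^1_{C/S}$ (see \cite[\S 2]{Taelman}).

\begin{definition}
The stack $\G_n$ parametrizes pairs $(C,\xi)$, where $C\to S$ is a genus one curve and $\xi$ is a section of $\Pic^n_{C/S}$. The stack $\X_n$ parametrizes pairs $(C,\mathcal L)$, where $\mathcal L$ is a line bundle on $C$ of relative degree $n$. On both stacks we put $\lambda=c_1(f_*\omega_{C/S})$.
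\end{definition}

The map $\X_n\to\G_n$ is a $\Gm$-gerbe. We have $\G_1=\M_{1,1}$, and $\lambda$ is pulled back along the Jacobian map $\G_n\to\M_{1,1}$.

\begin{lemma}\label{lem: torsors}
The stack $\G_n$ is the classifying stack of the group scheme $E[n]$ over $\M_{1,1}$. If $n=dm$ with $d$ and $m$ coprime, then
$$
\G_d\to\G_n,\qquad (C,\xi)\mapsto(C,m\xi),
$$
is finite \'etale of degree $m^2$ and has a retraction over $\M_{1,1}$. It induces an isomorphism of Chow rings after inverting $m$.
\end{lemma}

\begin{proof}
The fiber over $\xi$ of the multiplication map $\Pic^1_{C/S}\to\Pic^n_{C/S}$ is an $E[n]$-torsor. Conversely, an $E[n]$-torsor is contained in the induced $E$-torsor $C$, and its image in $\Pic^n_{C/S}$ is a section. These constructions are mutually inverse. The map $\G_d\to\G_n$ comes from the inclusion of the first factor in $E[n]=E[d]\times E[m]$, and the projection gives the retraction. Pullback to $\G_d$ is therefore surjective, and by the projection formula its kernel is killed by $m^2$.
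\end{proof}

\begin{notation}\label{not: covers}
For a prime $p$, we denote by
$$
\widetilde\G\xrightarrow{\ \pi\ }\G'\xrightarrow{\ q\ }\G_p
$$
the base change of $\Y(p)\to\Y_1(p)\to\M_{1,1}$. The composition is an $\SL_2(\F_p)$-torsor, and $q$ has degree $p^2-1$. For a section $R$ of $E[p]$, let $L_R$ be the line bundle obtained from the universal $E[p]$-torsor through the character $e_p(R,-)$. We put
$$
x=c_1(L_Q),\quad y=c_1(L_P)\quad\text{on }\widetilde\G,
$$
$$
h=c_1(L_P),\quad\nu=c_p(\pi_*L_Q),\quad\tau=\pi_*(x^{p-1})\quad\text{on }\G'.
$$
\end{notation}

Since $\widetilde\G=\Y(p)\times B\mu_p^2$, we have
\begin{equation}\label{eq: split}
\CH^*(\widetilde\G)=\CH^*(\Y(p))[x,y]/(px,py).
\end{equation}
The group $\SL_2(\F_p)$ acts linearly on $x$ and $y$, with $\gamma^*x=x+y$ and $\gamma^*y=y$. Moreover
$$
\pi^*h=y,\qquad\pi^*\nu=N:=x^p-xy^{p-1},\qquad\pi^*\tau=-y^{p-1}.
$$

\subsection{Preliminaries on Weil restrictions}\label{sec: Weil}

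In this subsection $\pi:\widetilde Y\to Y$ is any torsor under a group $\Gamma=\langle\gamma\rangle$ of order $p$, where $Y$ and $\widetilde Y$ are smooth connected quotient stacks. Let $\B$ be the classifying stack of $\Res_\pi\Gm$ over $Y$. An object of $\B$ over $S\to Y$ is a line bundle $L$ on $\widetilde S=S\times_Y\widetilde Y$. The stack $\widetilde\B=\B\times_Y\widetilde Y$ is $\widetilde Y\times B\Gm^p$, so
$$
\CH^*(\widetilde\B)=\CH^*(\widetilde Y)[x_0,\dots,x_{p-1}],\qquad x_i=c_1(\gamma^{i*}L),
$$
with indices taken modulo $p$. Put $\nu=c_p(\pi_*L)\in\CH^p(\B)$. The only $\Gamma$-invariant monomials in the $x_i$ are the powers of $\pi^*\nu=x_0\cdots x_{p-1}$. Choose a set $\Omega$ of representatives for the orbits of the other monomials.

The next lemma is a relative form of computations in \cite{Totaro,Karpenko}.

\begin{lemma}\label{lem: Weil}
Every class in $\CH^*(\B)$ can be written uniquely as
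$$
\sum_{r\geq0}b_r\nu^r+\sum_{\omega\in\Omega}\pi_*(a_\omega\,\omega),\qquad b_r\in\CH^*(Y),\quad a_\omega\in\CH^*(\widetilde Y).
$$
\end{lemma}

\begin{proof}
The stack $X=\Res_\pi\mathbb P^d$ is open in the vector bundle $(\pi_*L)^{\oplus(d+1)}$ over $\B$, with complement of codimension $d+1$. So it has the same Chow groups as $\B$ in degrees at most $d$. The standard cells of $X\times_Y\widetilde Y=\widetilde Y\times(\mathbb P^d)^p$ are indexed by monomials, and their images stratify $X$. The cell of $(x_0\cdots x_{p-1})^r$ descends to a vector bundle over $Y$, whose closure has class $\nu^r$. The cell of $\omega\in\Omega$ is a vector bundle over $\widetilde Y$ which maps isomorphically onto its image. Existence follows by excision and homotopy invariance.

Suppose that such a sum is zero. The coefficient of $\omega$ in its pullback to $\widetilde\B$ is $a_\omega$, so all $a_\omega$ vanish. On $X$ we have $\nu^{d+1}=0$, and $\nu^d$ is the class of a section of $X\to Y$. If $r$ is the least index with $b_r\neq0$, then multiplying by $\nu^{d-r}$ and pushing forward to $Y$ gives a contradiction.
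\end{proof}

\begin{lemma}\label{lem: difference}
If $p$ is odd, the bundles $\pi_*(\gamma^*L\otimes L^{-1})$ and $\pi_*\O$ on $\B$ have the same Chern classes modulo the ideal $\pi_*\CH^*(\widetilde\B)$.
\end{lemma}

\begin{proof}
Write the $i$-th Chern class of the first bundle as in Lemma \ref{lem: Weil}. As $i\leq p$, the first sum is $b_0+b_1\nu$, where $b_1$ is an integer which is zero unless $i=p$. The section $Y\to\B$ given by $L=\O$ kills $\nu$ and the second sum, so $b_0=c_i(\pi_*\O)$. For $i=p$, pulling back to $\widetilde\B$ shows that $b_1$ is the coefficient of $x_0\cdots x_{p-1}$ in $\prod_j(x_{j+1}-x_j)$. This is $1+(-1)^p=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: presentation}}

Define $\iota:E[p]\to T$ by $R\mapsto(e_p(Q,R),e_p(P,R))$. \'Etale locally on $\Y_1(p)$ we may choose $Q$. Then $T=\Gm^{p+1}$, with coordinates $t_i=t(Q+iP)$ and $s$, and the kernel of $\varphi$ is given by
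$$
t_{i+1}=st_i\quad(i\in\Z/p),\qquad t_0\cdots t_{p-1}=s^{\binom p2}.
$$
These equations are equivalent to $t_i=t_0s^i$ and $s^p=t_0^p=1$. Since the Weil pairing is perfect, $\iota$ is an isomorphism onto $\ker\varphi$. In particular $\varphi:T\to T$ is an \'etale isogeny. Hence $T$ acts transitively on the fibers of $U^\circ=T$, and the stabilizer of the unit section is $E[p]$. The theorem follows from Lemma \ref{lem: torsors}. \qed

\medskip
In concrete terms, an object of $\G'$ over $S\to\Y_1(p)$ is a tuple $(L,H,z,w)$. Here $L$ is a line bundle on $\widetilde S$, $H$ is a line bundle on $S$, and
\begin{equation}\label{eq: tuple}
z:L\otimes H\xrightarrow{\sim}\gamma^*L,\qquad w:H^{\otimes\binom p2}\xrightarrow{\sim}\Nm(L).
\end{equation}
By the definition of $\iota$, we have $L=L_Q$ and $H=L_P$.

\subsection{The stack of curves with a line bundle}\label{sec: presentation X}

Let $\T$ be the stack over $\Y_1(p)$ of triples $(L,H,z)$ as in \eqref{eq: tuple}. By the computation above, it is a gerbe over $\Y_1(p)$. Its automorphism groups are locally $\Gm\times\mu_p$, with coordinates $(t_0,s)$.

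The composition of $z,\gamma^*z,\dots,\gamma^{(p-1)*}z$ trivializes $H^{\otimes p}$ on $\widetilde S$. This trivialization is $\Gamma$-invariant, so it descends to $S$. Let
$$
\varpi:\widehat S\to S
$$
be the $\mu_p$-torsor of sections $\eta$ of $H$ with $\eta^p=1$. The map $z(-\otimes\eta)$ is a descent datum for $L$ along $\widetilde S\times_S\widehat S\to\widehat S$. It defines a line bundle $M$ on $\widehat S$.

\begin{proposition}\label{prop: presentation X}
For a suitable generator $\delta$ of $\mu_p$, the stack $\X'=\X_p\times_{\M_{1,1}}\Y_1(p)$ is isomorphic to the stack of tuples $(L,H,z,K,v)$, where $(L,H,z)$ is an object of $\T$, $K$ is a line bundle on $\widehat S$, and
$$
v:K\otimes M\xrightarrow{\sim}\delta^*K.
$$
Under this isomorphism, $V\cong\varpi_*K$ and $\pi_*L\cong\varpi_*(\delta^*K\otimes K^{-1})$.
\end{proposition}

\begin{proof}
Let $(C,\mathcal L,P)$ be an object of $\X'$ over $S$. Its group of automorphisms over $\Y_1(p)$ is the theta group
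$$
1\to\Gm\to\Theta\to E[p]\to0.
$$
The commutator of $\Theta$ is the Weil pairing, up to a sign convention, and $\Theta$ acts on $V$ with central weight one \cite[\S 1]{Mumford}. The lifts of a section $R$ of $E[p]$ span a line subbundle $\Theta_R$ of $\mathrm{End}(V)$. Locally $\mathrm{End}(V)=\bigoplus_R\Theta_R$, since conjugation acts on the $p^2$ summands by distinct characters.

Take $L=\Theta_Q$ and $H=\Theta_P$, and let $z:\Theta_Q\otimes\Theta_P\to\Theta_{Q+P}$ be composition. Then $\widehat S$ parametrizes the lifts $\hat P\in\Theta$ of $P$ with $\hat P^p=1$. Over $\widehat S$, the bundle $V$ splits into $p$ eigenlines of $\hat P$, which the lifts of $Q$ permute cyclically. Let $K$ be the line on which $\hat P$ acts trivially, and choose $\delta$ so that $\Theta_Q$ maps $K$ to $\delta^*K$. The descent datum on $\Theta_Q$ is $\hat Q\mapsto\hat Q\hat P$, which does not change the restriction to $K$. So the evaluation map $K\otimes\Theta_Q\to\delta^*K$ descends to an isomorphism $v$. This defines a morphism from $\X'$ to the stack of tuples.

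Both stacks are gerbes over $\Y_1(p)$. Indeed, for fixed $(L,H,z)$, a pair $(K,v)$ is locally determined up to isomorphism by the product of the $p$ components of $v$, and the automorphism $(t_0,1)$ of $(L,H,z)$ rescales this product by $t_0^p$. It remains to compare automorphism groups. The automorphism group of a tuple maps to $\Gm\times\mu_p$. The kernel consists of the scalars on $K$, and the image meets $\Gm\times\{1\}$ in $\mu_p$. The center of $\Theta$ maps isomorphically onto this kernel. The quotient $E[p]$ acts on $\Theta_Q$ and $\Theta_P$ through the Weil pairing, so it maps isomorphically onto $\mu_p\times\mu_p$, which is therefore the whole image. Hence the morphism is an isomorphism.

The decomposition into eigenlines gives $V\cong\varpi_*K$. Finally, $\pi_*\Theta_Q$ and $\varpi_*\mathrm{Hom}(K,\delta^*K)$ are the same eigenbundle of $\mathrm{End}(V)$ for conjugation by a lift of $P$.
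\end{proof}

\section{Computation of the Chow rings}

\subsection{An envelope for the coordinate hyperplanes}

\begin{proposition}\label{prop: envelope}
Let $\pi:\widetilde Z\to Z$ be a $\Gamma$-torsor of smooth quotient stacks and $F$ a line bundle on $\widetilde Z$. In the total space of $W=\pi_*F$, let $\Delta$ be the locus where the norm vanishes. Then $\CH^*(W\smallsetminus\Delta)$ is the quotient of $\CH^*(Z)$ by the ideal
$$
\pi_*\big(c_1(F)\cdot\CH^*(\widetilde Z)\big)+c_p(W)\cdot\CH^*(Z).
$$
\end{proposition}

\begin{proof}
We have $\pi^*W=\bigoplus_i\gamma^{i*}F$, with coordinates $z_i$, and the preimage of $\Delta$ is $\{z_0\cdots z_{p-1}=0\}$. Let $\Delta_j$ be the locally closed part of $\Delta$ where exactly $j$ coordinates vanish. Then $\Delta_p$ is the zero section. For $0<j<p$, the preimage of $\Delta_j$ is a disjoint union of pieces indexed by the $j$-element subsets of $\Z/p$. Since $p$ is prime, $\Gamma$ permutes these subsets freely. Choosing in each orbit a subset which contains $0$, we obtain a section over $\Delta_j$ of the finite map $\{z_0=0\}\to\Delta$.

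So the disjoint union of $\{z_0=0\}$ and the zero section is an envelope of $\Delta$, and it remains one on every approximation by an algebraic space. Pushforward along an envelope is surjective \cite[Lemma 18.3]{Fulton}. The hyperplane $\{z_0=0\}$ is a vector bundle over $\widetilde Z$ with class $c_1(F)$ in $\pi^*W$, and the zero section has class $c_p(W)$. The result follows by excision.
\end{proof}

\subsection{Descent from the modular curves}

Let $\A^*(X)$ be the quotient of $\CH^*(X)$ by its maximal divisible subgroup. This is a graded ring, and it inherits pullbacks and proper pushforwards. If $\A^*(Z)$ is finitely generated in each degree and $\CH^*(X)=\CH^*(Z)/I$, then $\A^*(X)$ is the quotient of $\A^*(Z)$ by the image of $I$.

\begin{lemma}\label{lem: modular curves}
The rings of the modular curves are as follows.
$$
\begin{array}{c|ccc}
 & p=2 & p=3 & p\geq5\\ \hline
\A^*(\Y_1(p)) & \Z[\lambda]/(4\lambda) & \Z[\lambda]/(3\lambda) & \Z\\
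\A^*(\Y(p)) & \Z[\lambda]/(2\lambda) & \Z & \Z
\end{array}
$$
For $p$ odd, the total Chern class of $\pi_*\O$ in $\A^*(\Y_1(p))$ is $1-\lambda^{p-1}$.
\end{lemma}

\begin{proof}
The stacks $\Y(p)$ for $p\geq3$ and $\Y_1(p)$ for $p\geq5$ are smooth connected affine curves \cite{KM}. As $k$ is algebraically closed, their Picard groups are divisible. The stacks $\Y_1(2)$, $\Y(2)$ and $\Y_1(3)$ are described by the Weierstrass equations
$$
Y^2=X(X^2+a_2X+a_4),\quad Y^2=X(X-e_1)(X-e_2),\quad Y^2+a_1XY+a_3Y=X^3.
$$
They are the quotients by $\Gm$, with weights $(2,4)$, $(2,2)$ and $(1,3)$, of the open subsets of $\mathbb A^2$ where
$$
a_4(a_2^2-4a_4)\neq0,\qquad e_1e_2(e_1-e_2)\neq0,\qquad a_3(a_1^3-27a_3)\neq0.
$$
Each removed curve is the closure of an orbit, and these curves have classes $4\lambda$, $2\lambda$ and $3\lambda$ respectively. This gives the table.

The bundle $\pi_*\O$ is the sum of the $p$ powers of a line bundle of order dividing $p$. If $\ell$ is the class of this line bundle and $p$ is odd, then $c(\pi_*\O)=1-\ell^{p-1}$. For $p\geq5$ we have $\ell=\lambda=0$ in $\A^1$. For $p=3$, the stabilizer $\mu_3$ of the point $a_1=0$ acts nontrivially on the fiber of $\pi$, because $\Y(3)$ is a scheme. Hence $\ell\neq0$, that is, $\ell=\pm\lambda$.
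\end{proof}

For $\alpha\in\F_p^*$, let $\langle\alpha\rangle$ be the automorphism $(P,Q)\mapsto(\alpha^{-1}P,\alpha Q)$ of $\widetilde\G$, and also the induced automorphism of $\G'$. We call a class $\xi\in\A^*(\G')$ \emph{stable} if it is fixed by every $\langle\alpha\rangle$ and $\pi^*\xi$ is fixed by $\SL_2(\F_p)$.

\begin{lemma}\label{lem: stable}
The map $q^*$ identifies $\CH^*(\G_p)_{(p)}$ with the ring of stable classes in $\A^*(\G')_{(p)}$. Every stable class $\xi$ satisfies $q^*q_*\xi=(p^2-1)\xi$.
\end{lemma}

\begin{proof}
The cover $\M_{1,1}\to\G_p$ of degree $p^2$ shows that $\CH^{>0}(\G_p)$ is killed by $12p^2$. So $\CH^*(\G_p)=\A^*(\G_p)$. The map $q^*$ is injective at $p$ because $q$ has degree $p^2-1$, and its image consists of stable classes.

The stack $\G'\times_{\G_p}\G'$ parametrizes pairs $(P,P')$ of points of order $p$. It is the disjoint union of $p-1$ copies of $\G'$, where $P'$ is a multiple of $P$, and of $p-1$ copies of $\widetilde\G$, where $P'$ is a multiple of $Q$. Therefore
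$$
q^*q_*\xi=\sum_{\alpha\in\F_p^*}\langle\alpha\rangle^*\xi+\sum_{\alpha\in\F_p^*}\pi_*g_\alpha^*\pi^*\xi,\qquad g_\alpha(P,Q)=(\alpha Q,-\alpha^{-1}P).
$$
If $\xi$ is stable, this equals $(p-1)\xi+(p-1)p\,\xi$, and so $\xi$ lies in the image of $q^*$.
\end{proof}

We will use Dickson's theorem \cite{Dickson}: the ring $\F_p[x,y]^{\SL_2(\F_p)}$ is the polynomial ring on
$$
\bar\rho=yN,\qquad\bar\sigma=N^{p-1}+y^{p(p-1)}.
$$
In $\A^*(\G')$ we put
\begin{equation}\label{eq: generators}
\rho=h\nu,\qquad\sigma=\nu^{p-1}-\tau^p,\qquad\epsilon_j=h^{j(p-1)}+\pi_*(x^{j(p-1)})\quad(1\leq j\leq p-2),
\end{equation}
so that $\pi^*\rho=\bar\rho$ and $\pi^*\sigma=\bar\sigma$. To find all stable classes, we have to know the ideal
$$
\mathfrak n=\ker\big(\pi^*:\A^*(\G')\to\A^*(\widetilde\G)\big).
$$
By the projection formula, $\mathfrak n$ annihilates the image of $\pi_*$.

\subsection{The Chow ring of the cover \texorpdfstring{$\G'$}{G'}}

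\begin{proposition}\label{prop: two}
For $p=2$, the ideal $\mathfrak n$ is an $\F_2$-vector space with basis $2\lambda^b\nu^r$, where $(b,r)\neq(0,0)$.
\end{proposition}

\begin{proof}
In \eqref{eq: tuple}, $w$ identifies $H$ with $\Nm(L)$, and then $z$ is a trivialization of $L^{-2}$. So $\G'$ is the complement of $\Delta$ in $\pi_*L^{-2}$ over the stack $\B$ attached to $\Y(2)\to\Y_1(2)$. By Lemmas \ref{lem: Weil} and \ref{lem: modular curves},
$$
\A^*(\B)=\bigoplus_{r\geq0}\frac{\Z[\lambda]}{(4\lambda)}\,\nu^r\ \oplus\bigoplus_{r\geq0,\ i\geq1}\frac{\Z[\lambda]}{(2\lambda)}\,\nu^r\pi_*(x_0^i).
$$
The class $c_2(\pi_*L^{-2})-4\nu$ is killed by $\pi^*$, so it is a multiple of $\lambda^2$. Setting $L=\O$ shows that it is zero. By Proposition \ref{prop: envelope}, the relations are therefore the multiples of $4\nu$ and the classes $2\pi_*(x_0f)$ with $f\in\A^*(\widetilde\B)$. Hence
$$
\A^*(\G')=\Z\ \oplus\bigoplus_{(b,r)\neq(0,0)}\Z/4\cdot\lambda^b\nu^r\ \oplus\bigoplus_{b,r\geq0,\ i\geq1}\Z/2\cdot\lambda^b\nu^r\pi_*(x^i).
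$$
The generators in positive degree pull back to $\lambda^bN^r$ and $\lambda^bN^r(x^i+(x+y)^i)$. These are linearly independent in $\F_2[\lambda,x,y]$, and we conclude by \eqref{eq: split}.
\end{proof}

Now let $p$ be odd. Then $\A^*(\widetilde\G)$ is the ring $\mathsf S=\Z[x,y]/(px,py)$. In positive degree it has the $\F_p$-basis $x^iy^aN^r$ with $0\leq i\leq p-1$. The elements $y$ and $N$ are $\Gamma$-invariant, and the leading term in $x$ of $(\gamma^*-1)x^{i+1}$ is $(i+1)x^iy$. It follows that
\begin{equation}\label{eq: coinvariants}
(\gamma^*-1)\mathsf S\ \text{ is spanned by the }\ x^iy^aN^r\ \text{ with }\ i\leq p-2\ \text{ and }\ a\geq1.
\end{equation}
In particular $\pi_*$ kills these monomials.

\begin{proposition}\label{prop: odd}
Let $p$ be odd. In $\A^*(\G')$ we have
\begin{equation}\label{eq: key relation}
h\epsilon_1=\lambda^{p-1}h,
\end{equation}
where $\lambda=0$ if $p\geq5$. The ideal $\mathfrak n$ is an $\F_p$-vector space. A basis is given by
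$$
p\nu^{r+1},\qquad\nu^r\epsilon_1,\qquad\nu^r\pi_*(x^i)\quad(2\leq i\leq p-2),
$$
for $r\geq0$, together with, when $p=3$, the classes $\lambda^bh^a\nu^r$ with $b\geq1$ and $0\leq a\leq2$.
\end{proposition}

\begin{proof}
Let $\B$ be the stack of \S\ref{sec: Weil} over the base $\Y_1(p)\times B\Gm$, whose second factor carries $H$. Put
$$
\Lambda=\A^*(\widetilde\B)=\Z[x_0,\dots,x_{p-1},h],\qquad\mathsf F=\A^*(\Y_1(p))/p.
$$
Thus $\mathsf F=\F_3[\lambda]$ for $p=3$, and $\mathsf F=\F_p$ otherwise. Lemma \ref{lem: Weil} gives an exact sequence
\begin{equation}\label{eq: sequence B}
0\to\Lambda/(\gamma^*-1)\Lambda\xrightarrow{\ \pi_*\ }\A^*(\B)\to\mathsf F[h,\nu]\to0.
\end{equation}
The first map is injective because $\pi^*\pi_*$ is the sum over $\Gamma$, which is injective on the coinvariants of the permutation module $\Lambda$.

Let $W=\pi_*(\gamma^*L\otimes L^{-1})\otimes H^{-1}$. By \eqref{eq: tuple}, the stack $\G'$ is the $\Gm$-torsor over $\T=W\smallsetminus\Delta$ attached to $\Nm(L)\otimes H^{-\binom p2}$. By Proposition \ref{prop: envelope}, $\A^*(\G')$ is the quotient of $\A^*(\B)$ by the ideal generated by
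\begin{enumerate}
\item[(a)] the classes $\pi_*\big((x_1-x_0-h)f\big)$ with $f\in\Lambda$;
\item[(b)] the class $\kappa=\pi_*(x_0)-\binom p2h=\pi_*\big(x_0-\frac{p-1}2h\big)$;
\item[(c)] the class $c_p(W)$.
\end{enumerate}

\underline{The relations (a) and (b).} They generate an ideal contained in the image of $\pi_*$, so they only change the left term of \eqref{eq: sequence B}. The relations (a) replace $\Lambda$ with its quotient by all the $x_{i+1}-x_i-h$. This quotient is $\Z[x,y]/(py)$, where $x_i=x+iy$ and $h=y$. The multiples of $\kappa$ are then spanned by
$$
\kappa\,\pi_*f=\pi_*(pxf)\qquad\text{and}\qquad\kappa\,h^a\nu^r=\pi_*\Big(\big(x-\tfrac{p-1}2y\big)y^aN^r\Big).
$$
The first kind replaces $\Z[x,y]/(py)$ with $\mathsf S$. By \eqref{eq: coinvariants}, the second kind only kills the further elements $xN^r$. So the quotient $B$ of $\A^*(\B)$ by (a) and (b) fits in an exact sequence
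$$
0\to\mathfrak t\to B\to\mathsf F[h,\nu]\to0,
$$
where $\mathfrak t$ is the image of $\pi_*$. In positive degree, $\mathfrak t$ has the $\F_p$-basis
\begin{equation}\label{eq: basis t}
p\nu^{r+1}=\pi_*(N^{r+1}),\qquad\nu^r\pi_*(x^i)\quad(2\leq i\leq p-2),\qquad h^a\nu^r\tau\qquad(a,r\geq0).
\end{equation}

\underline{The relation (c).} By Lemmas \ref{lem: difference} and \ref{lem: modular curves}, there is $f\in\Lambda$ of degree $p$ with
$$
c_p(W)=-h^p+\lambda^{p-1}h+\pi_*f.
$$
Pulling back to $\Lambda$ gives
\begin{equation}\label{eq: top class}
\prod_i(x_{i+1}-x_i-h)=-h^p+\sum_i\gamma^{i*}f.
\end{equation}
If we set $h=0$ and all $x_i=x$, we find that $f$ specializes to $0$ in $\Z[x]$. So the image of $f$ in $\mathsf S$ is divisible by $y$. By \eqref{eq: coinvariants}, it is congruent to $\beta x^{p-1}y$ modulo $(\gamma^*-1)\mathsf S$, for some $\beta\in\F_p$. In $\mathsf S$, equation \eqref{eq: top class} reads $0=-y^p-\beta y^p$. Hence $\beta=-1$, and in $B$ we have
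$$
c_p(W)=-h\,(h^{p-1}+\tau-\lambda^{p-1}).
$$
This proves \eqref{eq: key relation}.

The class $c_p(W)$ pulls back to zero in $\mathsf S$, so it annihilates $\mathfrak t$. The ideal which it generates in $B$ is therefore a cyclic $\mathsf F[h,\nu]$-module. It maps onto the ideal $(h^p-\lambda^{p-1}h)$ of $\mathsf F[h,\nu]$, which is free of rank one. This map must be injective, so the ideal meets $\mathfrak t$ trivially. We obtain an exact sequence
$$
0\to\mathfrak t\to\A^*(\G')\to\mathsf F[h,\nu]/(h^p-\lambda^{p-1}h)\to0.
$$

\underline{The kernel of $\pi^*$.} A class of positive degree is now uniquely a combination, with coefficients in $\{0,\dots,p-1\}$, of the elements \eqref{eq: basis t} and the monomials $\lambda^bh^a\nu^r$ with $a\leq p-1$, where $b=0$ if $p\geq5$. The only ones which do not pull back to zero are
$$
h^a\nu^r\mapsto y^aN^r\quad(a\leq p-1),\qquad h^a\nu^r\tau\mapsto-y^{a+p-1}N^r\quad(a\geq0).
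$$
The linear relations among these images are spanned by those between $h^{p-1}\nu^r$ and $\nu^r\tau$, which give the classes $\nu^r\epsilon_1$. All the classes in the statement are killed by $p$, so they form a basis of $\mathfrak n$.
\end{proof}

\begin{remark}\label{rem: injective}
For $p\geq5$, Lemma \ref{lem: Weil} shows that $\pi^*:\A^*(\B)\to\Lambda$ is injective. So identities in $\A^*(\B)$ can be checked on Chern roots. For example, $c_p(\pi_*L^{\otimes\alpha})=\alpha^p\nu$, and the $d$-th power sum of the Chern roots of $\pi_*L^{\otimes\alpha}$ is $\alpha^d\pi_*(x_0^d)$.
\end{remark}

\subsection{Proof of Theorem \ref{thm: G}}

Fix a prime $p$. We first determine the ring of stable classes. We have
\begin{equation}\label{eq: diamond}
\langle\alpha\rangle^*\lambda=\lambda,\qquad\langle\alpha\rangle^*h=\alpha^{-1}h,\qquad\langle\alpha\rangle^*\pi_*(x^i)=\alpha^i\pi_*(x^i),\qquad\langle\alpha\rangle^*\nu=\alpha^p\nu.
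\end{equation}
The last formula follows from Remark \ref{rem: injective} if $p\geq5$, and from $\pi_*(L^{-1})=(\pi_*L)^\vee$ if $p=3$. We have $ph=p\tau=0$, and $p^2\nu=0$ by Propositions \ref{prop: two} and \ref{prop: odd}. Since $\alpha^{p(p-1)}\equiv1\pmod{p^2}$, the classes \eqref{eq: generators} are fixed by every $\langle\alpha\rangle$, and they satisfy
\begin{equation}\label{eq: orders}
p\rho=p^2\sigma=p\epsilon_j=0.
\end{equation}
In particular $\rho$ and $\sigma$ are stable. By Dickson's theorem, the classes $\rho^a\sigma^r$ (or $\lambda^b\rho^a\sigma^r$, if $p=2$) of positive degree pull back to a basis of the invariants in $\A^{>0}(\widetilde\G)$. It remains to find the subspace $\mathfrak n_0\subseteq\mathfrak n$ fixed by all $\langle\alpha\rangle$. By \eqref{eq: diamond}, our bases of $\mathfrak n$ consist of eigenvectors.

\medskip
\underline{The case $p=2$.} Here $4\lambda=0$, and $\mathfrak n_0=\mathfrak n$ has the basis $2\lambda^b\nu^r=2\lambda^b\sigma^r$ with $(b,r)\neq(0,0)$. So the ring of stable classes is $\Z[\lambda,\rho,\sigma]/(4\lambda,2\rho,4\sigma)$.

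\medskip
\underline{The case $p=3$.} Here $3\lambda=0$, and $\tau$ annihilates the elements $\lambda$ and $\epsilon_1$ of $\mathfrak n$. Thus $\lambda\epsilon_1=\lambda h^2$, $\lambda\sigma=\lambda\nu^2$ and $\epsilon_1^2=h^2\epsilon_1$. Together with \eqref{eq: key relation}, this gives
\begin{equation}\label{eq: relations 3}
\epsilon_1^2=\lambda^2\epsilon_1,\qquad\rho\epsilon_1=\lambda^2\rho,\qquad\lambda\rho^2=\lambda\epsilon_1\sigma.
\end{equation}
The space $\mathfrak n_0$ has the basis $3\nu^{2r+2}$, $\nu^{2r}\epsilon_1$, $\lambda^b\nu^{2r}$, $\lambda^bh^2\nu^{2r}$, $\lambda^bh\nu^{2r+1}$, with $r\geq0$ and $b\geq1$. These elements are
$$
3\sigma^{r+1},\qquad\epsilon_1\sigma^r,\qquad\lambda^b\sigma^r,\qquad\lambda^b\epsilon_1\sigma^r,\qquad\lambda^b\rho\sigma^r.
$$
Using only $3\lambda=0$, \eqref{eq: orders} and \eqref{eq: relations 3}, any polynomial of positive degree in $\lambda,\epsilon_1,\rho,\sigma$ can be reduced to a combination of these elements and the $\rho^a\sigma^r$, with coefficients in $\{0,1,2\}$. Every stable class of positive degree is such a combination in exactly one way. So the generators and the relations are complete.

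\medskip
\underline{The case $p\geq5$.} Here $\lambda=0$ and $h\epsilon_1=0$. For $2\leq j\leq p-2$ we expand
$$
x^{j(p-1)}=x^{p-j}(N+xy^{p-1})^{j-1}=\sum_{l=0}^{j-1}\binom{j-1}{l}x^{p-j+l}\,y^{l(p-1)}N^{j-1-l}.
$$
By \eqref{eq: coinvariants}, $\pi_*$ kills the terms with $0<l<j-1$. Hence
$$
\epsilon_j=\nu^{j-1}\pi_*(x^{p-j})+h^{(j-1)(p-1)}\epsilon_1=\nu^{j-1}\pi_*(x^{p-j}).
$$
So every $\epsilon_j$ lies in $\mathfrak n$, and \eqref{eq: coinvariants} shows that it is killed by $h$. By definition, each $\epsilon_i$ is the sum of a power of $h$ and a class in the image of $\pi_*$. We conclude that
\begin{equation}\label{eq: relations p}
\rho\epsilon_j=0,\qquad\epsilon_i\epsilon_j=0.
\end{equation}
The eigenvalue of $\langle\alpha\rangle$ is $\alpha^r$ on $p\nu^r$ and on $\nu^r\epsilon_1$, and it is $\alpha^{r+i}$ on $\nu^r\pi_*(x^i)$. Since $\sigma$ acts on $\mathfrak n$ as $\nu^{p-1}$, the space $\mathfrak n_0$ has the basis
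$$
p\sigma^{r+1},\qquad\epsilon_j\sigma^r\qquad(r\geq0,\ 1\leq j\leq p-2).
$$
As in the previous case, the ring of stable classes is generated by $\rho$, $\sigma$ and the $\epsilon_j$, with the relations \eqref{eq: orders} and \eqref{eq: relations p}.

\medskip
Now let $n$ be squarefree. For $p\mid n$, define $\rho_p$, $\sigma_p$ and $\epsilon_{p,j}$ as the pullbacks of
$$
-q_*\rho,\qquad-q_*\sigma,\qquad-q_*\epsilon_j
$$
along the retraction $\G_n\to\G_p$. These pushforwards are killed by $p^2$, and by Lemma \ref{lem: stable} their pullbacks to $\G'$ are $\rho$, $\sigma$ and $\epsilon_j$. The presentation in Theorem \ref{thm: G} can be checked after localizing at each prime $p$, which kills the generators attached to the other primes. If $p\nmid n$, then Lemma \ref{lem: torsors} gives
$$
\CH^*(\G_n)_{(p)}=\CH^*(\M_{1,1})_{(p)}=\Z_{(p)}[\lambda]/(12\lambda).
$$
If $p\mid n$, it gives $\CH^*(\G_n)_{(p)}=\CH^*(\G_p)_{(p)}$, which is the localization of the ring of stable classes computed above. \qed

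\subsection{Proof of Theorem \ref{thm: X}}

The map
$$
s:\M_{1,1}\times B\Gm\to\X_n,\qquad(E,D)\mapsto\big(E,\O_E(n\cdot0)\otimes f^*D\big),
$$
is a base change of $\M_{1,1}\to\G_n$, so it is finite \'etale of degree $n^2$. Put $t=c_1(D)$. The filtration of $s^*V$ by the order of the pole shows that $s^*$ is given by the first substitution in Theorem \ref{thm: X}. The kernel of $s^*$ is killed by $n^2$, so $\CH^*(\X_n)=\A^*(\X_n)$. Since $s^*c_1\equiv nt$ modulo $\lambda$, we get
\begin{equation}\label{eq: away from n}
s^*:\CH^*(\X_n)[1/n]\xrightarrow{\sim}\Z[1/n][\lambda,t]/(12\lambda),
\end{equation}
and this algebra is generated by $\lambda$ and $c_1$.

We turn to a prime $p\geq5$ and use the notation of \S\ref{sec: presentation X}. Let $\varpi:\widehat\X\to\X'$ be the cover on which a lift $\hat P$ of order $p$ is chosen. Any two such lifts are locally conjugate, and the centralizer of $\hat P$ in $\Theta$ is $\Gm\times\langle\hat P\rangle$. So $\widehat\X$ is a gerbe over $\Y_1(p)$ banded by $\Gm\times\Z/p$. This gerbe is trivial, because $\Y_1(p)$ is a smooth affine curve over $k$. Hence
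$$
\A^*(\widehat\X)=\Z[t,u]/(pu),\qquad t=c_1(K),\quad u=c_1(M),
$$
with $\delta^*t=t+u$ and $\delta^*u=u$. The Chern roots of $V$ on $\widehat\X$ are the $t+iu$ with $i\in\F_p$. Let $\mathsf R\subseteq\Z_{(p)}[t,u]/(pu)$ be the $\Z_{(p)}$-algebra generated by their elementary symmetric functions.

\begin{lemma}\label{lem: X prime}
Pullback to $\widehat\X$ is an isomorphism $\CH^*(\X_p)_{(p)}\xrightarrow{\sim}\mathsf R$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop: presentation X}, $\X'$ is open in a vector bundle over the classifying stack of $\Res_\varpi\Gm$ over $\T$. By Lemma \ref{lem: Weil}, the ring $\A^*(\X')$ modulo the image of $\varpi_*$ is generated by $c_p=c_p(\varpi_*K)$ and by the image of $\A^*(\T)$.

The same lemma shows that $\A^*(\T)$ is generated by $h$, $\nu$ and the $\pi_*(x_0^i)$. By Remark \ref{rem: injective}, it is generated by $h$ and the Chern classes of $\pi_*L$. On $\X'$ we have $\pi_*L\cong\varpi_*(\delta^*K\otimes K^{-1})$. By Lemma \ref{lem: difference}, the Chern classes of this bundle agree modulo the image of $\varpi_*$ with those of $\varpi_*\O=\bigoplus_iH^{\otimes i}$. So $\A^*(\X')$ is spanned by the monomials $h^ac_p^r$ and the image of $\varpi_*$.

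Put $\widehat N=\varpi^*c_p=t^p-tu^{p-1}$. As in \eqref{eq: coinvariants}, $\varpi_*$ kills $t^iu^a\widehat N^r$ when $i\leq p-2$ and $a\geq1$. Thus every $\xi\in\A^*(\X')_{(p)}$ has the form
$$
\xi=\sum_rc_p^r\Big(a_r+\sum_{i=1}^{p-1}b_{ir}\,\varpi_*(t^i)+\varpi_*\big(t^{p-1}u\,g_r(u)\big)+h\,f_r(h)\Big),
$$
where $a_r,b_{ir}\in\Z_{(p)}$ and $f_r,g_r$ are polynomials over $\F_p$. Its pullback is
\begin{equation}\label{eq: pullback X}
\varpi^*\xi=\sum_r\widehat N^r\Big(a_r+\sum_{i=1}^{p-1}b_{ir}\chi_i-u^pg_r(u)\Big),
\end{equation}
where the power sum $\chi_i=\sum_j(t+ju)^i$ equals $pt^i$ for $i\leq p-2$ and $pt^{p-1}-u^{p-1}$ for $i=p-1$. Note that the $t^i\widehat N^r$ with $i\leq p-1$ form a basis of $\Z_{(p)}[t,u]/(pu)$ over $\Z_{(p)}[u]/(pu)$.

The map $\X'\to\X_p$ has degree $p^2-1$, so $\CH^*(\X_p)_{(p)}$ is a subring of $\A^*(\X')_{(p)}$. Let $\xi$ belong to this subring.

Suppose that $\varpi^*\xi=0$. By \eqref{eq: pullback X}, all $a_r$, $b_{ir}$ and $g_r$ vanish. Choose a $k$-point $(C,\mathcal L,P)$ of $\X'$, a point $Q$ with $e_p(P,Q)=\zeta$, and a lift $\hat Q\in\Theta$ of order $p$. Consider the restriction of $\xi$ along
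$$
B(\Gm\times\langle\hat Q\rangle)\to B\Theta\to\X'.
$$
The composite map to $\X_p$ also factors through the fiber of $\widehat\X$ over the point $(E,Q)$ of $\Y_1(p)$, so this restriction is zero. On the other hand, $c_p$ restricts to $\widehat N$ and $h$ restricts to a nonzero multiple of $u$. Hence all $f_r$ vanish, and $\xi=0$. This proves injectivity.

The image contains $\mathsf R$. Conversely, $\varpi^*\xi$ is fixed by the automorphisms $(P,\hat P)\mapsto(\alpha P,\hat P^\alpha)$ of $\widehat\X$, which fix $t$ and rescale $u$ by all elements of $\F_p^*$. So each $u^pg_r(u)$ in \eqref{eq: pullback X} is a combination of the $u^{j(p-1)}$ with $j\geq2$. The ring $\mathsf R$ contains $\widehat N$ and the $\chi_i$. It therefore contains $p^2t^d$ for every $d$, and also
$$
(-u^{p-1})^j=\chi_{p-1}^j-p^jt^{j(p-1)}\qquad(j\geq2).
$$
Thus $\varpi^*\xi\in\mathsf R$.
\end{proof}

Now write $n=pm$, and consider the map $(C,\mathcal L)\mapsto(C,\mathcal L^{\otimes m})$. It factors as
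$$
\X_p\to\X_n\times_{\G_n}\G_p\to\X_n.
$$
The second map is finite \'etale of degree $m^2$. The first is a $\mu_m$-gerbe. The group $\mu_m$ acts faithfully on $\det V$, which has weight $p$. So the first map is the gerbe of $m$-th roots of a line bundle $D'$ on its target $Z$. Such a gerbe is the complement of the zero section in a line bundle over $Z\times B\Gm$, and its Chow ring is $\CH^*(Z)[\theta]/(m\theta-c_1(D'))$. We obtain an injection
$$
\CH^*(\X_n)_{(p)}\hookrightarrow\CH^*(\X_p)_{(p)}=\mathsf R.
$$
Each eigenspace of $\hat P$ in $H^0(C,\mathcal L^{\otimes m})$ is the space of sections of a line bundle of degree $m$ on $C/\langle P\rangle$. So the injection is given by
$$
\lambda\mapsto0,\qquad c\mapsto\prod_{i\in\F_p}\big(1+m(t+iu)\big)^m.
$$
Since $m$ is a unit in $\Z_{(p)}$, the homogeneous parts of this product generate $\mathsf R$. Hence $\CH^*(\X_n)_{(p)}$ is generated by the $c_i$.

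Finally, $\Z_{(p)}[t,u]/(pu)$ embeds in $\Z_{(p)}[t]\times\F_p[t,u]$. After rescaling $t$ by $m$, the two components of our injection are the localization of the first substitution in Theorem \ref{thm: X} and the substitution attached to $p$. Together with \eqref{eq: away from n}, this proves the theorem after localizing at every prime. \qed

\subsection{Proof of Corollary \ref{cor: Hilb}}

The scheme $\Hilb_n$ is the frame bundle of $V$ over $\X_n$. The Chow ring of a frame bundle is the quotient of that of the base by the Chern classes \cite{VistoliChar}. By Theorem \ref{thm: X}, $\CH^*(\Hilb_n)$ is generated by $\lambda$. As $12\lambda=0$, it is enough to localize at $3$ and at $2$, where \eqref{eq: away from n} applies.

Since $n^2\equiv1\pmod{24}$, we have $c_1=n\big(t+\frac{n-1}2\lambda\big)$. So the relation $c_1=0$ amounts to $t=-\frac{n-1}2\lambda$. Let $d\in\{3,4\}$, write $n=dm\pm1$, and work modulo $d\lambda$. Grouping the factors of $c$ into complete residue systems modulo $d$, we find
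$$
c=\Big(1-\frac{dm}2\lambda\Big)^{\pm1}\prod_{j=0}^{d-1}(1-j\lambda)^m=(1-\lambda^2)^m.
$$
For $d=4$, the last equality uses $(1-2\lambda)^m=1-2m\lambda$ and $(1-2m\lambda)^2=1$. We have $e=m(3m\pm2)/8$ for $d=3$ and $e=m(2m\pm1)/3$ for $d=4$. In both cases $e/m$ is a unit at the prime in question. So the parts of positive degree of $(1-\lambda^2)^m$ and of $(1-\lambda^2)^e$ generate the same ideal. \qed

\section{Geometric meaning of the generators}\label{sec: generators}

Let $p\geq5$. The universal $E[p]$-torsor $g:\Phi\to\G_p$ parametrizes the points $a\in C$ with $p[a]=\xi$. These are the $p^2$ hyperosculating points of the elliptic normal curve. Put $\mathcal A=g_*\O_\Phi$.

\begin{proposition}
In $\CH^*(\G_p)_{(p)}$ we have
$$
\epsilon_{p,j}=-j\,c_{j(p-1)}(\mathcal A)\qquad(1\leq j\leq p-2),
$$
and $\sigma_p$ is a unit multiple of $c_{p(p-1)}(\mathcal A)$. The class $\rho_p$ is the only class of degree $p+1$ whose restriction to a fiber $BE[p]$ of $\G_p\to\M_{1,1}$ is $x^py-xy^p$.
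\end{proposition}

\begin{proof}
Decomposing $\mathcal A$ by characters gives
$$
q^*\mathcal A=\O\oplus\bigoplus_{\alpha\in\F_p^*}\big(H^{\otimes\alpha}\oplus\pi_*L^{\otimes\alpha}\big).
$$
By Remark \ref{rem: injective}, the $d$-th power sum of its Chern roots is $\big(\sum_\alpha\alpha^d\big)\big(h^d+\pi_*(x^d)\big)$. This is zero if $p-1$ does not divide $d$, and it is $-\epsilon_j$ if $d=j(p-1)$ with $j\leq p-2$. By Theorem \ref{thm: G}, the $\epsilon_{p,i}$ annihilate all classes of degree strictly between $0$ and $p(p-1)$. So Newton's identity in degree $d=j(p-1)$ reduces to $-\epsilon_{p,j}=-d\,c_d(\mathcal A)$, which is the first formula.

The pullback of $c(\mathcal A)$ to $\widetilde\G$ is
$$
\prod_{a,b\in\F_p}(1+ax+by)=1-\bar\sigma+\bar\rho^{\,p-1}.
$$
So $c_{p(p-1)}(\mathcal A)+\sigma_p$ corresponds to an element of $\mathfrak n_0$, and in this degree $\mathfrak n_0$ is spanned by $p\sigma$. The last assertion holds because $\mathfrak n_0$ vanishes in degree $p+1$.
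\end{proof}

\begin{corollary}
For $p\geq5$, the classes in $\CH^*(\G_p)_{(p)}$ which vanish on $B\mathrm{Aut}(C,\xi)$ for every $k$-point $(C,\xi)$ form the ideal $(\epsilon_{p,1},\dots,\epsilon_{p,p-2},\,p\sigma_p)$. This ideal is $\Z/p$ in the degrees $j(p-1)$ with $j\geq1$ and $j\not\equiv-1\pmod p$, and it is zero in all other degrees.
\end{corollary}

\begin{proof}
The index of $E[p]$ in $\mathrm{Aut}(C,\xi)$ divides $12$. So a $p$-local class vanishes on $B\mathrm{Aut}(C,\xi)$ if and only if it vanishes on $BE[p]$. Restriction identifies $\A^*(\widetilde\G)$ with $\CH^*(BE[p])$, so the ideal in question is $\mathfrak n_0$. Its basis was found in the proof of Theorem \ref{thm: G}.
\end{proof}

\end{document}
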